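# Optimal Finite Approximation of Random Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Completely random measures (CRMs) are usually made finite by truncating a sequential representation. For the beta and gamma processes, the resulting error in the law of $N$ observations decays geometrically or polynomially in the number $K$ of atoms. We study the least error attainable by any prior with $K$ atoms, and show that it decays factorially. This error is at least the probability that the data display more than $K$ traits. We construct priors whose error is at most the probability of more than $K-r$ traits, and determine the best overhead $r$ up to a constant factor, uniformly in $N$ and $K$. For the undiscounted gamma-Poisson process it is of order $\log\log(K/\log N)$. With fixed $N$ and discount $d>0$ it is polylogarithmic in $K$, with a change of exponent at $d=1/2$. For the Bernoulli likelihood and an arbitrary rate measure, we find the optimal error itself up to a constant factor as $K\to\infty$. For the Dirichlet process, an overhead of order $\log\log N$ suffices.

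## 1. Introduction

Documents draw on topics, genomes carry variants, and customers buy products. In each case a data point displays a few traits from a large pool, and new traits keep appearing as data accumulate. Bayesian nonparametric models describe the pool by a random measure with infinitely many atoms, often a completely random measure (Kingman, 1967) or its normalization. Many algorithms require a bounded number $K$ of atoms. One therefore wants to know how well $K$ atoms can reproduce the law of $N$ observations.

The standard approach is truncation. Extending Ishwaran and James (2001), Campbell, Huggins, How and Broderick (2019) bounded the total variation error of a truncated sequential representation by the probability that the data use a discarded atom. For the beta and gamma processes, their bounds decay geometrically in $K$ when the discount is zero and polynomially otherwise. Lee, Miscouridou and Caron (2023) gave further series representations, whose discarded mass also decays polynomially in the discounted case. Nguyen et al. (2024) studied approximations with $K$ independent weights and found them less efficient than truncation in the worst case. The exact finite representations of Mena et al. (2026) use an unbounded number of atoms.

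Nguyen et al. (2024, Theorem 4.2) also used the fact that $K$ atoms cannot produce more than $K$ traits. If $D$ is the number of traits displayed under the full model, every approximation has error at least $P(D>K)$. This *counting bound* decays factorially, far below the truncation bounds. We close the gap, with three contributions.

1. We construct priors with at most $K$ atoms and error at most $P(D>K-r)$, for an explicit overhead $r$. We also prove a lower bound that applies to all priors with $K$ atoms.
2. For the gamma-Poisson, beta-Bernoulli and beta prime-odds Bernoulli processes, with any discount, we determine the optimal overhead up to a constant factor, uniformly in $N$ and $K$ (Theorem 4.2). We also bound the overhead for the Dirichlet process (Theorem 5.1).
3. For the Bernoulli likelihood and any rate measure, we determine the optimal error up to a constant factor as $K\to\infty$ (Theorem 4.4).

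Our priors are not truncations, and truncations cannot achieve these rates (Proposition 2.1).

Several ingredients have earlier sources. Replacing small jumps by a finite measure with matching moments was used by Tankov (2010), and Hackmann and Kuznetsov (2016) applied Gaussian quadrature to Lévy processes. Bounding the number of unseen species through a moment problem and its dual goes back to Harris (1959) and Efron and Thisted (1976). Our test functions resemble the estimators of Orlitsky, Suresh and Wu (2016) and Wu and Yang (2019). Moment matching leaves a Poisson number of atoms, and capping that number costs a factor exponential in $K$ relative to the counting bound. The new step is to remove this loss by deconvolving the law of the number of atoms.

Section 2 sets notation. Section 3 gives the constructions, and Section 4 analyzes the optimal error. Section 5 treats the Dirichlet process, and Section 6 summarizes the rates. Proofs are in the appendices.

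## 2. Background

### 2.1. CRMs and finite approximation

Rates $\theta$ lie in $(0,\infty)$, or in $(0,1]$ for the Bernoulli likelihood. Let $\nu$ be an infinite measure on rates with $\int\min(1,\theta)\,d\nu<\infty$. The CRM $\Theta=\sum_k\theta_k\delta_{\psi_k}$ has rates drawn from a Poisson process with intensity $\nu$, and i.i.d. locations drawn from a nonatomic law $G$. Given $\Theta$, the observations are
$$X_n=\sum_kx_{nk}\delta_{\psi_k},\qquad n=1,\dots,N,$$
with independent counts $x_{nk}\sim h(\cdot\mid\theta_k)$.

The *pattern* of an atom is its vector of $N$ counts, and the atom is *displayed* if its pattern is nonzero. Let $\mathcal X$ be the set of nonzero patterns. Put $h_N(x\mid\theta)=\prod_nh(x_n\mid\theta)$ and $p(\theta)=h(0\mid\theta)^N$. For a measure $\mu$ on rates, define its *pattern intensity* and *unseen mass* by
$$\hat\mu(x)=\int h_N(x\mid\theta)\,\mu(d\theta)\quad(x\in\mathcal X),\qquad U(\mu)=\int p\,d\mu .$$
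We assume $0<\Lambda:=\int(1-p)\,d\nu<\infty$. The displayed patterns form a Poisson process with intensity $\hat\nu$. Write $P$ for its law, $D\sim\mathrm{Poi}(\Lambda)$ for its size, and $P_k=P(D=k)$.

The *error* of another prior is the total variation distance between the two laws of $X_{1:N}$. It bounds the error $\frac12\|p_{N,\infty}-p_{N,K}\|_1$ of Campbell et al. (2019) for every observation model, and coincides with it when the counts are observed directly. Let $\mathcal E_{N,K}$ be the infimum of the error over all random measures with at most $K$ atoms.

Let $\|\cdot\|$ be the total variation norm, so that probability measures have norm 1. A prior whose displayed patterns have law $Q$ has error at least $\frac12\|P-Q\|$. Equality holds if its locations are i.i.d. from $G$, independently of its rates. We may therefore ignore locations.

Since $Q(D>K)=0$, we have $\mathcal E_{N,K}\ge P(D>K)$. Define the *optimal overhead* $r_{N,K}$ as the least integer $r\ge1$ with $\mathcal E_{N,K}\le P(D>K-r)$. Then $r_{N,K}\le K+1$ and
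$$P(D>K-r_{N,K}+1)\ \le\ \mathcal E_{N,K}\ \le\ P(D>K-r_{N,K}).\tag{2.1}$$

### 2.2. The gamma-Poisson and beta-Bernoulli processes

For $\gamma,\lambda>0$, $d\in[0,1)$ and $\alpha>-d$, the gamma and beta processes have rate densities
$$\frac{\gamma\lambda^{1-d}}{\Gamma(1-d)}\theta^{-1-d}e^{-\lambda\theta}\qquad\text{and}\qquad\frac{\gamma\,\Gamma(\alpha+1)}{\Gamma(1-d)\Gamma(\alpha+d)}\theta^{-1-d}(1-\theta)^{\alpha+d-1}.$$
They are paired with the $\mathrm{Poi}(\theta)$ and $\mathrm{Bern}(\theta)$ likelihoods, respectively. The beta prime-odds Bernoulli process becomes the beta-Bernoulli process under $\theta\mapsto\theta/(1+\theta)$, so it needs no separate treatment.

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they and the constants implicit in $\asymp$ depend only on the hyperparameters. In both models $\Lambda\asymp\log(N+1)$ if $d=0$, and $\Lambda\asymp N^d$ if $d>0$. We write
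$$\Phi(m)=\begin{cases}\log m,&d=0,\\(Nm)^d,&d>0.\end{cases}$$

**Proposition 2.1 (Limits of truncation).** *In either model, choose $t_K$ with $\nu[t_K,\infty)=8K$. Any prior obtained by retaining at most $K$ atoms of $\Theta$ has error at least $\frac14e^{-\Lambda/2}K(1-p(t_K))$.*

For fixed $N$, this is at least $e^{-O(K)}$ when $d=0$, and is of order $K^{1-1/d}$ when $d>0$.

## 3. Finite representations

### 3.1. Single-level representations

Let $\exp_r(z)=\sum_{j\le r}z^j/j!$ and
$$W_{U,r}(z)=\frac{\exp_r(Uz)}{(1-z)\exp_r(U)}=\sum_{s\ge0}w_sz^s.$$
The coefficients satisfy $e^{-U}\le w_s\le1$, with $w_s=1$ for $s\ge r$.

Suppose that a finite measure $\mu$ has $\hat\mu=\hat\nu$. Put $U=U(\mu)$ and $r=\lceil4U\rceil$, and write $e^{-Uz}W_{U,r}(z)=\sum_sv_sz^s$. The *single-level representation* is
$$\Theta'=\sum_{k=1}^J\theta_k\delta_{\psi_k},\qquad\theta_k\overset{\text{iid}}\sim\frac{\mu}{\|\mu\|},\qquad\Pr(J=j)=e^{-\Lambda}\,v_{K-j}\frac{\|\mu\|^j}{j!}\quad(1\le j\le K),$$
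with the remaining probability assigned to $J=0$.

**Theorem 3.1 (Single-level error).** *For every $K$, this prior is well defined and has error at most $P(D>K-\lceil4U\rceil)$.*

**Example 3.2 (Bernoulli likelihood, any $\nu$).** Here $\hat\mu=\hat\nu$ means that the moments of orders $1,\dots,N$ agree. Let $n=\lfloor N/2\rfloor$. The finite measure $\theta\,\nu(d\theta)$ has infinite support. Its Gauss rule (for even $N$) or Gauss–Radau rule (for odd $N$) has positive weights and integrates polynomials of degree less than $N$ exactly. The rule has $n$ nodes $t_1,\dots,t_n\in(0,1)$, together with the node 1 if $N$ is odd (Gautschi, 2004, Section 1.4).

Write the rule as $\theta\,\mu^*(d\theta)$. Theorem 3.1 then applies with $U_N:=U(\mu^*)$, so the overhead is bounded in $K$.

### 3.2. Multilevel representations

With the Poisson likelihood, a finite measure can match $\hat\nu$ only approximately, and greater accuracy requires more unseen mass. The *multilevel representation*, constructed in Appendix B, combines a sequence of increasingly accurate measures. The coarse ones produce the very rare data sets that use almost all $K$ atoms. The finer ones produce the other data sets and cancel the errors of the coarser levels.

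**Theorem 3.3 (Multilevel error).** *Let $\nu$ and $h$ be arbitrary, and let $R\ge\max(2,K/\Lambda)$. Suppose that finite measures $\mu_\ell$, measurable sets $I_\ell$ and numbers $u_\ell\ge1$ satisfy:*

- *(a) $U(\mu_\ell)\le u_\ell$ and $\|\hat\mu_\ell-\hat\nu\|\le R^{-2u_{\ell+2}}$ for all $\ell\ge0$;*
- *(b) $|\mu_{\ell-1}-\mu_\ell|\le2\cdot1_{I_\ell}\mu_\ell$ and $\mu_\ell(I_\ell)\le u_\ell$ for all $\ell\ge1$;*
- *(c) $u_1\ge13u_0$, and $u_{\ell+1}\log\frac{u_{\ell+1}}{48u_\ell}\ge\log R$ for all $\ell\ge1$.*

*Then some prior with at most $K$ atoms has error at most $P(D>K-\lceil12u_0\rceil)$.*

## 4. Error analysis

### 4.1. A general lower bound

For bounded $\phi:\mathcal X\to\mathbb R$, put
$$\check\phi(\theta)=\sum_{x\in\mathcal X}\phi(x)h_N(x\mid\theta),\qquad V(\phi)=\int\check\phi\,d\nu .$$
Call $\phi$ a *certificate* if $\check\phi(\theta)\le p(\theta)$ for every rate $\theta$. Any $\mu$ with $\hat\mu=\hat\nu$ then has unseen mass at least $V(\phi)$. The next result extends this constraint to arbitrary priors.

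**Theorem 4.1 (Certificate bound).** *Let $\nu$ and $h$ be arbitrary and let $\phi\ne0$ be a certificate. If $A\ge\max\{\|\phi\|_\infty,\ 2(K/\Lambda)\sum_x|\phi(x)|\hat\nu(x)\}$, then for every integer $0\le s\le K$,*
$$\mathcal E_{N,K}\ge\frac{V(\phi)-s}{4A+2s}\,P_{K-s}.$$

### 4.2. The optimal overhead

Define
$$\rho=\log\max\Big(16,\frac K\Lambda\Big),\qquad a=(N\rho)^{d/(1-d)},\qquad m^*=\rho\Big(a+\frac{\rho}{\log(2+\rho/a)}\Big).$$

**Theorem 4.2 (Optimal overhead).** *Uniformly over $N\ge1$ and $K\ge2\Lambda$,*
$$r_{N,K}\asymp\begin{cases}\min\{K,\ \Phi(m^*)\}&\text{for the gamma-Poisson process},\\[2pt]\min\{K,\ \Phi(m^*),\ \Phi(N+1)\}&\text{for the beta-Bernoulli process}.\end{cases}$$
*The upper bounds hold for all $K\ge1$. When $d=0$, so do the lower bounds.*

**Example 4.3 (Gamma-Poisson process).** For $d=0$ and all $N,K\ge1$,
$$r_{N,K}\asymp\log\log(16+K/\Lambda).$$
In particular, whenever $K=O(\log N)$, a bounded number of extra atoms suffices to attain the counting bound.

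For fixed $N$ and $K\to\infty$,
$$r_{N,K}\asymp\begin{cases}\log\log K,&d=0,\\(\log^2K/\log\log K)^d,&0<d<1/2,\\(\log K)^{d/(1-d)},&1/2\le d<1.\end{cases}$$
By (2.1), $\log(1/\mathcal E_{N,K})\sim K\log K$ for every discount.

### 4.3. Exact rates for the Bernoulli likelihood

For $U\ge0$, let $r^*(U)$ be the least integer $r\ge0$ with the following property: for some power series $v$ with nonnegative coefficients, every coefficient of $e^{Uz}v(z)$ of index at least $r$ equals 1. The proof of Theorem 3.1 shows that $r^*(U)\le\lceil4U\rceil$.

**Theorem 4.4 (Exact rate).** *Take the Bernoulli likelihood and any rate measure $\nu$. Fix $N$, and let $U_N$ be as in Example 3.2. As $K\to\infty$, with constants depending on $\nu$ and $N$,*
$$\mathcal E_{N,K}\asymp P\big(D>K-r^*(U_N)\big)\asymp\frac{\Lambda^K}{K!}\,K^{r^*(U_N)-1}.$$
*Moreover, $r^*(U)=2U+O(\sqrt U)$ as $U\to\infty$.*

Thus the overhead is asymptotically twice the unseen mass of the Gaussian quadrature.

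## 5. Normalized error analysis

For the Dirichlet process, $X_{1:N}$ are drawn i.i.d. from the random probability measure, and $D$ is the number of distinct values. Define $\mathcal E^{\rm DP}_{N,K}$ as before, with the infimum taken over random probability measures with at most $K$ atoms.

**Theorem 5.1 (Dirichlet process).** *For concentration $\gamma>0$ and all $1\le K\le N$,*
$$\Pr(D>K)\le\mathcal E^{\rm DP}_{N,K}\le\Pr\big(D>K-C_\gamma\log\log(N+16)\big).$$

The corresponding truncation bound of Campbell et al. (2019) is asymptotically $N(\gamma/(1+\gamma))^K$.

## 6. Summary of results

Table 1 compares truncation with optimal approximation for fixed $N$ and $K\to\infty$. In every row the optimal error has the form $(\Lambda^K/K!)\,K^{\kappa}$, and the last column gives the exponent $\kappa$.

| Process | Truncation error | Optimal $\kappa$ |
|---|---|---|
| gamma-Poisson, $d=0$ | geometric in $K$ | $\asymp\log\log K$ |
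| gamma-Poisson, $0<d<1/2$ | $K^{1-1/d}$ | $\asymp(\log^2K/\log\log K)^d$ |
| gamma-Poisson, $1/2\le d<1$ | $K^{1-1/d}$ | $\asymp(\log K)^{d/(1-d)}$ |
| beta-Bernoulli, $d=0$ | geometric in $K$ | $r^*(U_N)-1+o(1)$ |
| beta-Bernoulli, $d>0$ | $K^{1-1/d}$ | $r^*(U_N)-1+o(1)$ |

*Table 1.* Truncation rates from Campbell et al. (2019) and Proposition 2.1, and optimal rates from Section 4. By Proposition 2.1, the entry $K^{-1/d}$ for the rejection representation in the arXiv version of their Table 1 should read $K^{-(1-d)/d}$.

## 7. Discussion

At high accuracy, the cost of a finite prior is governed by the number of traits that the data display. The remaining atoms can be replaced by a small overhead.

Our priors depend on $N$ and $h$, although a prior built for $N$ observations has no larger error on fewer observations. The single-level prior is explicit, but we have not studied the cost of sampling the multilevel prior. When $d>0$ and the minimum in Theorem 4.2 equals $K$, the theorem shows that the overhead is of order $K$ but gives no nontrivial upper bound on the error. We have not proved that the overhead in Theorem 5.1 is necessary, and we have not treated other normalized CRMs.

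## Appendix A. Technical lemmas

Consider the condition
$$C_*^{-1}\theta^{-1-d}e^{-C_*\theta}\le\nu(\theta)\le C_*\theta^{-1-d}\tag{A.1}$$
on the rate density. The first lemma rests on a weighted polynomial inequality of the kind studied by Mastroianni and Totik (2000), which we prove directly.

**Lemma A.1.** *There is $c_*\in(0,1/2]$, depending only on $C_*$ and $d$, with the following property. Suppose (A.1) holds on $(0,b]$, $n\ge b$ is an integer, and $0<\delta\le c_*b/n^2$. Then there is a function $f$, equal to 0 below $\delta$ and to 1 above $b$, with values in $[\frac12,\frac32]$ on $[\delta,b]$, such that $\int\theta^j(f-1)\,d\nu=0$ for $1\le j\le n$.*

*Proof.* The formula $F(\sin^2t)=(\sin nt/(n\sin t))^2$ defines a polynomial of degree $n-1$. On $(0,1]$ it satisfies $0\le F(y)\le\min(1,(n^2y)^{-1})\le(n^2y)^{-d}$. Also $F\ge4/\pi^2$ on $[0,n^{-2}]$.

Expansion in Legendre polynomials shows that a polynomial of degree $k$ is bounded on $[0,b]$ by $(k+1)^2/b$ times its $L^1$ norm there. Let $g$ be a polynomial of degree less than $n$, and apply this bound to $g(\theta)F(\theta/b)(1-\theta/b)^{\lceil C_*n\rceil}$. The last factor is at most $e^{-C_*\theta}$ on $[0,b]$ and at least $c$ on $[0,\delta]$. Hence
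$$\sup_{[0,\delta]}|g|\le C(n^2/b)^{1-d}\int_0^b|g|\,\theta\,d\nu .$$
Since $\int_0^\delta\theta\,d\nu\le C\delta^{1-d}$, a small enough $c_*$ gives
$$\int_0^\delta|g|\,\theta\,d\nu\le\frac12\int_\delta^b|g|\,\theta\,d\nu .$$
By the Hahn–Banach theorem, there is a function $f_1$ with $|f_1|\le\frac12$ and $\int_0^\delta g\theta\,d\nu=\int_\delta^bgf_1\theta\,d\nu$ for all such $g$. Take $f=1+f_1$ on $[\delta,b]$. ∎

**Lemma A.2.** *Take the Poisson likelihood and assume (A.1) on $(0,\infty)$. There are a constant $C_0\ge1$, finite measures $\nu_m$ and intervals $I(m)$ such that, for $2\le m'\le m$,*
$$\|\hat\nu_m-\hat\nu\|\le N^de^{-m},\qquad\max\{U(\nu_m),\nu_m(I(m))\}\le C_0\Phi(m),\qquad|\nu_{m'}-\nu_m|\le2\cdot1_{I(m)}\nu_m .$$

*Proof.* Apply Lemma A.1 with $b=m/N$, $n=\lceil C_1m\rceil$ and $\delta=c_*/(4C_1^2Nm)$, where $C_1\ge12$ is a large constant. Put $\nu_m=f\nu$ and $I(m)=[\delta,b]$.

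The second claim follows by integrating (A.1). The third follows from the bounds on $f$, because the intervals increase with $m$.

The map $\theta\mapsto h_N(\cdot\mid\theta)\in\ell^1(\mathcal X)$ is entire and vanishes at 0. Its $j$th Taylor coefficient has norm at most $(2N)^j/j!$. Thus
$$\|\hat\nu_m-\hat\nu\|\le C_*b^{-d}\sum_{j>n}\frac{(2m)^j}{j!}\le C_*N^d2^{-n}\le N^de^{-m}.\qquad∎$$

**Lemma A.3.** *In either model of Section 2.2 there is a constant $m_0\ge2$ with the following property. For $m\ge m_0$, with $m\le N/32$ in the Bernoulli case, there is a certificate satisfying*
$$V(\phi)\ge c\Phi(m),\qquad\|\phi\|_\infty\le e^{3m},\qquad\sum_x|\phi(x)|\hat\nu(x)\le CN^de^{30m},\qquad|\check\phi|\le m(1-p).$$

*Proof.* The total count of an atom equals $j$ with probability $p_j=A_j\tau^jp$. Here $(A_j,\tau)=(N^j/j!,\theta)$ in the Poisson case and $(A_j,\tau)=(\binom Nj,\theta/(1-\theta))$ in the Bernoulli case. Put $n=2\lceil15m\rceil\le32m$. Then $A_j\ge(N/j)^j$ for $1\le j\le n$.

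Let
$$g(y)=1-\frac{\sin^2\sqrt y}{y}=\sum_{j\ge1}g_jy^j,\qquad g_j=(-1)^{j+1}\frac{2\cdot4^j}{(2j+2)!}.$$
We have $|g_j|\le(e/j)^{2j}$ and $0\le g(y)\le\min(1,y)$. The Taylor polynomials of the cosine bound it alternately from above and below. Since $n$ is even, this gives
$$g(y)-|g_n|y^n\le\sum_{j\le n}g_jy^j\le g(y).$$

Set $\phi=g_j(mN)^j/A_j$ on patterns with total count $j\le n$, and $\phi=0$ elsewhere. Then $|\phi|\le(e^2m/j)^j$, which is at most $e^{3m}$ for all $j$ and at most $4^{-n}$ for $j=n$. Consequently
$$p\,g(mN\tau)-4^{-n}p_n\le\check\phi\le p\,g(mN\tau)\le\min(p,mp_1).$$
So $\phi$ is a certificate and $|\check\phi|\le m(1-p)$. The Bernoulli endpoint $\theta=1$ follows by continuity.

Markov's inequality gives $\sum_{j=1}^np_j\le\min(N\theta,2^ne^{-N\theta/2})$. The $\nu$-integral of this bound is at most $C2^nN^d$, which proves the third claim.

Finally, both $p$ and $g(mN\tau)$ are at least $\frac12$ on $[2/(mN),1/(2N)]$. For large $m_0$, therefore,
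$$V(\phi)\ge\tfrac14\nu[2/(mN),1/(2N)]-C2^{-n}N^d\ge c\Phi(m).\qquad∎$$

**Lemma A.4.** *As $U\to\infty$, $r^*(U)=2U+O(\sqrt U)$.*

*Proof. Lower bound.* Let $v$ and $r$ be as in the definition of $r^*(U)$. Put $n=\lceil U\rceil$ and $s=r+2n-1$. The formula $\Pr(Y=j)=v_{s-j}U^j/j!$ defines a law on $\{0,\dots,s\}$. Its $i$th factorial moment is $U^i$ for $i\le2n-1$. Hence the inequality $E[(s-Y)f(Y)^2]\ge0$ also holds for $Y\sim\mathrm{Poi}(U)$, whenever $f$ is a polynomial of degree less than $n$.

The orthonormal Charlier polynomials satisfy
$$y\,c_j=\sqrt{(j+1)U}\,c_{j+1}+(j+U)c_j+\sqrt{jU}\,c_{j-1}.$$
Taking $f=c_{n-L}+\dots+c_{n-1}$ with $L=\lceil\sqrt U\rceil$ gives
$$s\ge n-L+U+2(1-1/L)\sqrt{(n-L)U}=4U-O(\sqrt U).$$
Thus $r\ge2U-O(\sqrt U)$.

*Upper bound.* We use a finite-section argument in the manner of Baxter (1963). Work with Laurent series under the $\ell^1$ norm, and let $\Pi$ denote projection onto the indicated exponents.

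Put $\beta(z)=e^{U(z-1/z)}$ and $r=\lceil2U+\sqrt U\rceil$. Cauchy's estimate gives $|\beta_j|\le\min(1,e^{2U\sinh t-|j|t})$ for all $t>0$. Taking $t=U^{-1/3}$ yields
$$\tau:=\sum_{|j|>r}|\beta_j|=O\big(U^{1/3}e^{-U^{1/6}}\big),\qquad\|\beta\|=O(U).$$
The same bounds hold for $\beta^{-1}(z)=\beta(1/z)$.

On series with exponents greater than $r$, the operator $\mathcal K\zeta=\Pi_{>r}(\beta\,\Pi_{<0}(\beta^{-1}\zeta))$ has norm at most $\tau^2$. For large $U$ we can therefore solve $\zeta-\mathcal K\zeta=\Pi_{>r}\beta$ with $\|\zeta\|\le2\tau$. The series $\omega=\Pi_{\ge0}(\beta^{-1}\zeta)$ then satisfies $\|\omega\|<1$ and $\Pi_{>r}(\beta(1-\omega))=0$.

Multiplying by $e^{U/z}$ shows that $e^{Uz}(1-\omega(z))$ is a polynomial of degree at most $r$. So
$$v(z)=\frac{e^{-U}(1-\omega(z))}{(1-\omega(1))(1-z)}$$
has the required properties. ∎

## Appendix B. Proofs of finite representation results

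Finite signed measures on finite multisets form a commutative algebra. The product of two measures is the image of their product measure under multiset union, and the unit is the point mass at the empty multiset. The norm is submultiplicative. We identify a measure on rates, or on patterns, with the corresponding measure on singletons. Thus $P=e^{-\Lambda}\sum_k\hat\nu^k/k!$.

Let $T$ draw a pattern for each rate and discard the zero patterns. This map is linear, positive, multiplicative and mass preserving, and $T\mu=U(\mu)+\hat\mu$. We use formal power series in $z$ over these algebras, and write $[z^K]$ for the coefficient of $z^K$. For a scalar series $w$, with $w_s=0$ for $s<0$,
$$e^{-\Lambda}[z^K]\,w(z)e^{z\hat\nu}=w_{K-D}\,P.\tag{B.1}$$
The right side is the measure with density $w_{K-D}$ relative to $P$.

We also use
$$\omega(z):=1-e^{-Uz}\exp_r(Uz)=\int_0^{Uz}\frac{e^{-t}t^r}{r!}\,dt,\qquad e^{-Uz}W_{U,r}(z)=\frac{e^{-U}(1-\omega(z))}{(1-\omega(1))(1-z)}.\tag{B.2}$$
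The coefficients of $\omega$ vanish for $j\le r$ and satisfy $|\omega_j|\le(2U)^j/j!$.

### B.1. Proof of Theorem 3.1

For $r=\lceil4U\rceil$, the integral formula gives
$$\sum_j|\omega_j|\le\frac{e^UU^{r+1}}{(r+1)!}\le e^U(e/4)^{4U}\le1.$$
Hence $v_s\ge0$ for all $s$. The measure $q=e^{-\Lambda}[z^K]v(z)e^{z\mu}$ is therefore positive, and $Tq=w_{K-D}P$ by (B.1).

This shows that $\|q\|\le1$ and that $Tq=P$ on $\{D\le K-r\}$. Adding the missing mass at the empty multiset gives the stated prior. Its error is $\|(P-Q)_+\|\le P(D>K-r)$. ∎

### B.2. Proof of Theorem 3.3

Put $U_\ell=U(\mu_\ell)$, $y_\ell=\mu_\ell-U_\ell$ and $\eta_\ell=\hat\mu_\ell-\hat\nu$, so that $Ty_\ell=\hat\nu+\eta_\ell$. Let $r=\lceil12u_0\rceil$, $W=W_{U_0,r}$ and $\tilde P=w_{K-D}P$. Condition (c) gives $u_1\ge r$, and $u_{\ell+1}>48u_\ell$ for $\ell\ge1$.

**Step 1: construction.** Fix a large integer $n$. Set $B_0=0$, $B_{n+1}=W$, and
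$$B_\ell(z)=W(z)-\int_{u_\ell}^\infty e^{\tau(z-1)}\,d\tau=\sum_jb_{\ell,j}z^j\qquad(1\le\ell\le n).$$
The integral is taken coefficientwise, and its $j$th coefficient is $\Pr(\mathrm{Poi}(u_\ell)\le j)$. Thus $|b_{\ell,j}|\le1$ always, and $0\le b_{\ell,j}\le u_\ell^j/j!$ for $j\ge r$.

With $\Delta_\ell=y_{\ell-1}-y_\ell$, split
$$B_\ell\,(e^{z\Delta_\ell}-1)=\sum_{j\ge0,\,t\ge1}b_{\ell,j}z^j\frac{(z\Delta_\ell)^t}{t!}=H_\ell+L_\ell .$$
Here $H_\ell$ contains the terms with $j<tu_{\ell+1}$, and $L_\ell$ contains the rest. Set $L_0=0$. Summation by parts gives
$$F:=\sum_{\ell=0}^n(B_{\ell+1}-B_\ell-L_\ell)e^{zy_\ell}=We^{zy_n}+\sum_{\ell=1}^nH_\ell e^{zy_\ell}.\tag{B.3}$$
Define the signed measure $q=e^{-\Lambda}[z^K]F$. It is carried by multisets of size at most $K$. We use the second form of $F$ to bound the error, and the first to bound the negative part of $q$.

**Step 2: accuracy.** For a series $S$, put $\|S\|_R=\sum_{i\le K}\|S_i\|R^i$. This is submultiplicative. By (B.3),
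$$TF=(W+S)e^{z\hat\nu},\qquad S=W(e^{z\eta_n}-1)+\sum_{\ell=1}^n(TH_\ell)e^{z\eta_\ell}.$$
Condition (a) gives $\|T\Delta_\ell\|\le2R^{-2u_{\ell+1}}$ and $\|e^{z\eta_\ell}\|_R\le2$. Summing the geometric series in $j$,
$$\|TH_\ell\|_R\le\sum_{t\ge1}2R^{tu_{\ell+1}}\frac{(2R^{1-2u_{\ell+1}})^t}{t!}\le8R^{1-u_{\ell+1}}.$$
The first term of $S$ tends to 0 as $n\to\infty$. So $\|S\|_R\le R^{-u_1}$ for large $n$. Since $P_{K-i}\le R^iP_K$,
$$\|Tq-\tilde P\|\le\sum_{i\le K}\|S_i\|P_{K-i}\le R^{-u_1}P_K.\tag{B.4}$$

**Step 3: level 0 is positive.** By (B.2) with $U=U_0$, the $s$th coefficient of $e^{-U_0z}B_1$ is
$$e^{-U_0}\Big[\Pr(\mathrm{Poi}(u_1-U_0)>s)+\frac{\sum_{j>s}\omega_j}{1-\omega(1)}\Big].$$
Here $u_1-U_0\ge12u_0$ and $1-\omega(1)=\Pr(\mathrm{Poi}(U_0)\le r)\ge\frac12$. For $j>r$,
$$\Pr(\mathrm{Poi}(12u_0)=j)\ge(12u_0/e)^j/j!\ge2|\omega_j|.$$
Every coefficient is therefore nonnegative, and so is $[z^K]B_1e^{zy_0}$.

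**Step 4: the other levels are almost positive.** Fix $1\le\ell\le n$. Write $\mu=\mu_\ell$, $u=u_\ell$, $u'=u_{\ell+1}$, $\sigma=\mu_{\ell-1}-\mu_\ell$ and $A=100Ru$. Call a multiset *good* if it has at most $A$ points in $I_\ell$. We show that level $\ell$ is nonnegative on good multisets of each size $k=K-s$.

On multisets of size $k$, the measure $[z^K](B_{\ell+1}-B_\ell)e^{zy_\ell}$ equals $g_s\,\mu^k/k!$, where
$$g_s\ge\int_u^{u'}e^{-\tau}\frac{(\tau-U_\ell)^s}{s!}\,d\tau\ge0.$$
Restricting the integral to $[u'-1,u']$ gives $g_s\ge(u'/6)^s/s!$ whenever $s\ge u'$.

The density of $(1_{I_\ell}\mu)^i\mu^{k-i}/(k-i)!$ relative to $\mu^k/k!$ is the $i$th falling factorial of the number of points in $I_\ell$. Thus (b) gives, on good multisets,
$$\frac{|\sigma|^i\mu^{k-i}}{(k-i)!}\le(2A)^i\frac{\mu^k}{k!}.$$
Now expand $\Delta_\ell=\sigma-U(\sigma)$, where $|U(\sigma)|\le2u$. On good multisets of size $k$, the measure $[z^K]L_\ell e^{zy_\ell}$ is bounded in absolute value by $\mu^k/k!$ times
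$$[z^s]\ e^{3uz}\sum_{j\ge u'}\frac{(uz)^j}{j!}\sum_{i\le j/u'}\frac{(2A)^i}{i!}.\tag{B.5}$$
By (c), $6A\le2^{u'}R\le(u'/(24u))^{u'}$. The inner sum is therefore at most $(6A)^{j/u'}\le(u'/(24u))^j$. Hence (B.5) vanishes for $s<u'$. For $s\ge u'$ it is at most $(3u+u'/24)^s/s!\le g_s$. This proves nonnegativity on good multisets.

For the remaining multisets, weight the norm by 2 raised to the number of points in $I_\ell$. This norm is still submultiplicative. It is at most $\Lambda+4u$ for $y_\ell$ and at most $6u$ for $\Delta_\ell$. So the variation of $e^{-\Lambda}[z^K]L_\ell e^{zy_\ell}$ outside the good multisets is at most
$$2^{-A}e^{-\Lambda}\frac{(\Lambda+11u)^K}{K!}\le2^{-A}e^{11Ru}P_K\le e^{-50Ru}P_K.$$
Summing over $\ell$ gives $\|q_-\|\le R^{-u_1}P_K$.

**Step 5: normalization.** We now have $\|Tq_+-\tilde P\|\le\delta:=2R^{-u_1}P_K$, and hence $\|q_+\|\le1+\delta$. Take the prior $q_+/(1+\delta)$, with the missing mass placed on the empty multiset. Its error is at most
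$$\|P-\tilde P\|+2\delta\le P(D>K-r)-w_0P_K+4R^{-u_1}P_K.$$
Since $w_0\ge e^{-u_0}\ge4\cdot2^{-13u_0}$, this is at most $P(D>K-r)$. ∎

## Appendix C. Proofs of CRM error bounds

### C.1. Proof of Proposition 2.1

Put $a_k=(1-p(\theta_k))/2$. Given the rates, $2^{-D}$ has mean $\prod_k(1-a_k)$. Comparing the means of this statistic under the two priors shows that the error is at least
$$E\Big[\prod_k(1-a_k)\sum_{k\text{ discarded}}a_k\Big].$$
Weighting by the product gives $e^{-\Lambda/2}$ times the law of a Poisson process with intensity $\frac12(1+p)\nu\ge\nu/2$. Under that law, with probability at least $\frac12$, there are $2K$ or more rates above $t_K$. On this event the sum is at least $K(1-p(t_K))/2$. ∎

### C.2. Proof of Theorem 4.1

Assume $V=V(\phi)>s$, as otherwise there is nothing to prove. Put $k=K-s$ and $b=1-|\phi|/A\in[0,1]$. For displayed patterns $x_1,\dots,x_D$, define
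$$\Psi=1_{\{D=k+1\}}\sum_j\phi(x_j)\prod_{i\ne j}b(x_i)-s\,1_{\{D=k\}}\prod_ib(x_i).$$
Since $\sum_j(1-b(x_j))\prod_{i\ne j}b(x_i)\le1$, the range of $\Psi$ has length at most $2A+s$.

Given any rates $\theta_1,\dots,\theta_J$ with $J\le K$, the mean of $\Psi$ is
$$\sum_{|S|=k}\ \prod_{i\in S}\check b(\theta_i)\Big[\sum_{j\notin S}\check\phi(\theta_j)\prod_{i\notin S,\,i\ne j}p(\theta_i)-s\prod_{i\notin S}p(\theta_i)\Big].$$
This is nonpositive, because $\check\phi\le p$ and at most $s$ indices lie outside $S$.

Under $P$, the mean of $\Psi$ is $(V-s)P_k\bar b^{\,k}$, where $\bar b=\sum_xb(x)\hat\nu(x)/\Lambda\ge1-1/(2K)$. Thus $\bar b^{\,k}\ge\frac12$. Comparing the two means proves the bound. ∎

### C.3. A concentration lemma

In the rest of this appendix the likelihood is Poisson or Bernoulli, so $p<1$. We write $Q$ for the joint law of rates and patterns under a prior with at most $K$ atoms. Let $o_i=p(\theta_i)/(1-p(\theta_i))$. For a certificate $\phi$, put $\chi=\check\phi/(1-p)$ and $Z=\sum_i\chi(\theta_i)$, where the sum is over all atoms. Note that $\chi(\theta_i)\le o_i$.

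**Lemma C.1.** *If the prior has error at most $\epsilon$ and $|\chi|\le M$, then for $0\le t\le K$,*
$$E_Q\big[(Z-KV(\phi)/\Lambda)^2;\,D=K-t\big]\le8(K+t^2)M^2\,Q(D=K-t)+16K^2\|\phi\|_\infty^2\,\epsilon .$$

*Proof.* Let $\bar\phi=V(\phi)/\Lambda$, so that $|\bar\phi|\le\min(M,\|\phi\|_\infty)$. The statistic
$$1_{\{D=K-t\}}\sum_{i\ne j}(\phi(x_i)-\bar\phi)(\phi(x_j)-\bar\phi)$$
has mean zero under $P$. Its mean under $Q$ is therefore at most $8K^2\|\phi\|_\infty^2\epsilon$.

Conditioning on the rates and on the set of displayed atoms replaces each $\phi(x_i)$ by $\chi(\theta_i)$. Adding the diagonal terms contributes at most $4KM^2$. Finally, the sum of $\chi(\theta_i)-\bar\phi$ over the displayed atoms differs from $Z-K\bar\phi$ by at most $2tM$. ∎

### C.4. Proof of Theorem 4.2

Put $R=e^\rho$ and $\xi=\rho/a$. For $d>0$ we have $\Phi(\rho t)=a^{1-d}t^d$.

**Upper bound.** First take the Poisson likelihood and any rate density satisfying (A.1). It suffices to find numbers $u_\ell\ge1$, for $\ell\ge1$, such that
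$$u_2\ge a,\qquad u_{\ell+1}\log\frac{u_{\ell+1}}{48u_\ell}\ge\rho,\qquad13C_0\Phi(3\rho u_{\ell+2})\le u_\ell .\tag{C.1}$$
Indeed, put $u_0=C_0\Phi(3\rho u_2)$, and take $\mu_\ell$ and $I_\ell$ from Lemma A.2 with $m=3\rho u_{\ell+2}$. Since $u_{\ell+2}\ge a\ge N^d$, we have $N^de^{-m}\le R^{-2u_{\ell+2}}$. Theorem 3.3 then gives $r_{N,K}\le C\Phi(3\rho u_2)$.

Choose a large constant $\xi_0$, and then a large constant $B$. There are three cases.

- If $d=0$, take $u_\ell=150^{\ell-1}B\rho$.
- If $d>0$ and $\xi\le\xi_0$, take $u_\ell=150^{\ell-1}Ba$.
- If $d>0$ and $\xi>\xi_0$, take $u_\ell=150^{\ell-2}\rho$ for $\ell\ge3$, and
$$u_2=\frac{2\rho}{(1-d)\log\xi},\qquad u_1=13C_0\Phi(3\rho u_3)\asymp a\xi^d .$$

In the first two cases, (C.1) follows from $150/48>e$ and the sublinear growth of $\Phi$. In the third case, a large $\xi_0$ gives $a\le u_2\le\rho$ and $u_2/(48u_1)\ge\xi^{(1-d)/2}$. These yield the first two conditions. The last condition holds for $\ell=1$ by definition, for $\ell=2$ because $\Phi(3\rho u_4)\asymp a\xi^d$, and for $\ell\ge3$ because $u_\ell/a\ge\xi_0$.

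In every case $\Phi(3\rho u_2)\le C\Phi(m^*)$. Together with $r_{N,K}\le K+1$, this proves the gamma-Poisson bound.

For the beta process, substitute $\theta=1-e^{-\theta'}$. The rate density of $\theta'$ satisfies (A.1). Bernoulli counts are obtained from $\mathrm{Poi}(\theta')$ counts by recording which are positive, and this preserves $D$. So the same bound holds.

Lemma A.1 in the original parameter, with $b=\frac12$, $n=N$ and $\delta=c_*/(2N^2)$, also gives a finite measure $\mu$ with $\hat\mu=\hat\nu$ and $U(\mu)\le C\Phi(N+1)$. Theorem 3.1 then gives $r_{N,K}\le C\Phi(N+1)$.

**Lower bound.** If $d=0$ and $K<2\Lambda$, then $\Phi(m^*)$ is constant and there is nothing to prove. Assume $K\ge2\Lambda$. In the Bernoulli case we may also assume $N\ge32m_0$, since otherwise $\Phi(N+1)$ is bounded.

Write $\bar\Phi(m)=\Phi(m)$ in the Poisson case and $\bar\Phi(m)=\Phi(\min(m,N+1))$ in the Bernoulli case. Let $r=r_{N,K}$ and $s=\max(2r,t_0)$, where $t_0$ is a large integer constant. If $s>K/8$ we are done. Otherwise we must show that $\bar\Phi(m^*)\le Cs$.

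Fix a prior with error at most $\epsilon=2P(D>K-r)$. For $k\ge7K/8$ we have $P_{k-1}/P_k\ge\max(7/4,e^{\rho/8})$. Hence
$$\epsilon\le4e^{-\rho t/16}P_{K-t}\le\tfrac14P_{K-t}\qquad(s\le t\le K/8).\tag{C.2}$$
For $t\ge t_0$, let $\phi_t$ be the certificate of Lemma A.3 with $m=\rho t/1000$, capped at $N/32$ in the Bernoulli case. Write $V_t=V(\phi_t)$, and let $Z_t$ be the corresponding sum from Section C.3. Then $V_t\ge c\bar\Phi(\rho t)\ge cN^d$.

*First obstruction.* Apply Theorem 4.1 to $\phi_s$ with $A=CN^de^{\rho+0.03\rho s}$. By (C.2),
$$V_s-s\le(16A+8s)e^{-\rho s/16}\le V_s/2+s$$
when $t_0$ is large. Therefore
$$\bar\Phi(\rho s)\le CV_s\le4Cs.\tag{C.3}$$
This completes the proof if $d=0$, since then $\log m^*\asymp\log\rho$. It also completes the Bernoulli case if $\rho s\ge N+1$.

In the remaining cases, (C.3) gives $s\ge ca$ and $V_s\ge ca$. If $\xi$ is bounded, then $\Phi(m^*)\asymp a$ and we are done.

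So assume that $\xi$ exceeds a sufficiently large constant, and put $s'=\lfloor\rho/(8\log\xi)\rfloor$. Then $m^*\asymp\rho s'$. If $s'\le s$, (C.3) again suffices, so assume $s<s'$. We will show that $V_{s'}<32(s+1)$, which finishes the proof.

*Second obstruction.* Now $\rho\ge\xi$ is large, so $R=K/\Lambda$. Also $c\le\Lambda\le Ca\le C\rho$. Thus $cR\le K\le C\rho R$ and $s'\le\rho\le K/8$.

For $t\in\{s,s'\}$, apply Lemma C.1 with $M=\rho^2$. By (C.2) and $\|\phi_t\|_\infty^2\le e^{0.006\rho t}$, its right side is at most $C\rho^5R\,P_{K-t}$. Chebyshev's inequality gives
$$Q(Z_t\le RV_t/2,\ D=K-t)\le R^{-1/2}P_{K-t}.\tag{C.4}$$

Fix rates $\theta$ with $Z_t>RV_t/2$, and let $j\le s'$. Any set of $K-j$ atoms has $\sum o_i\ge Z_t-j\rho^2\ge RV_t/4$. Removing atom $i$ from a set multiplies the probability that it is the displayed set by $o_i$. Each set of size $K-j-1$ arises in this way at most $j+1$ times. Hence
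$$Q(D=K-j-1\mid\theta)\ge\frac{RV_t}{4(j+1)}\,Q(D=K-j\mid\theta).\tag{C.5}$$

Suppose that $V_{s'}\ge32(s+1)$. Use (C.5) with $t=s'$ and $j=s$, together with $Q(D=K-s-1)\le2RP_{K-s}$. This gives
$$Q(Z_{s'}>RV_{s'}/2,\ D=K-s)\le P_{K-s}/4 .$$
The event $\mathcal G=\{Z_s>RV_s/2,\ Z_{s'}\le RV_{s'}/2\}$ depends only on the rates. By the last display, (C.2) and (C.4), it satisfies $Q(\mathcal G,D=K-s)\ge P_{K-s}/4$.

Now apply (C.5) with $t=s$ and $j=s,\dots,s'-1$. Since $V_s/(4s')\ge c/\xi\ge\xi^{-2}$ and $P_{K-s'}\le R^{s'-s}P_{K-s}$, we obtain
$$Q(\mathcal G,\ D=K-s')\ge\tfrac14\xi^{-2s'}P_{K-s'}\ge\tfrac14R^{-1/4}P_{K-s'}.$$
This contradicts (C.4) for $t=s'$. ∎

### C.5. Proof of Theorem 4.4

Write $U=U_N$ and $r^*=r^*(U)$. The last assertion of the theorem is Lemma A.4.

**Upper bound.** Take $v$ from the definition of $r^*$, and put $q=e^{-\Lambda}[z^K]v(z)e^{z\mu^*}\ge0$. By (B.1), $\|Tq-P\|\le CP(D>K-r^*)$. Normalizing $q$ at most doubles this bound.

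**Lower bound.** If $r^*=0$, use the counting bound. Otherwise $U>0$, since $r^*(0)=0$. Put $r=r^*-1$. Suppose that, along a subsequence of $K$, there are priors with error $o(P_{K-r})$. We show that $r^*(U)\le r$, which is a contradiction.

With the nodes of Example 3.2, the polynomial
$$p(\theta)-(1-\theta)^{N-2n}\prod_{i=1}^n(1-\theta/t_i)^2$$
has degree at most $N$ and vanishes at 0. It therefore equals $\check\phi$ for some $\phi$. It is at most $p$, with equality on the support of $\mu^*$. So $\phi$ is a certificate with $V(\phi)=U$.

Fix $0<U'<U$, and put $R=K/\Lambda$, $M=\|\phi\|_\infty$ and $\mathcal G=\{Z\ge RU'\}$. For each fixed $t\ge r$, Lemma C.1 gives
$$Q(\mathcal G,\ D=K-t)\sim P_{K-t}\sim R^tP_K.\tag{C.6}$$

Let $e_j$ be the $j$th elementary symmetric polynomial, with $e_j=0$ for $j<0$. Given $J$ rates,
$$Q(D=K-t\mid\theta)=e_{t-K+J}(o)\prod_i(1-p(\theta_i)).$$
On $\mathcal G$, scale down the positive parts of the $\chi(\theta_i)$ to write $o=o'+o''$, where $o''_i\ge0$, $0\le o'_i\le M$ and $\sum_io'_i=RU'$. Then
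$$e_j(o)=\sum_{S}e_{j-|S|}\big((o'_i)_{i\notin S}\big)\prod_{i\in S}o''_i .$$
For $l+|S|\le t$ and large $K$, the quantity $l!\,e_l((o'_i)_{i\notin S})$ lies between $(RU'-tM)^l$ and $(RU')^l$. Therefore (C.6) implies
$$\sum_{l=0}^tv^{(K)}_{t-l}\frac{(U')^l}{l!}\longrightarrow1\qquad(t\ge r),$$
where
$$v^{(K)}_j=\frac{E_Q\big[1_{\mathcal G}\,e_{j-K+J}(o'')\prod_i(1-p(\theta_i))\big]}{R^jP_K}\ge0 .$$

These relations bound each sequence $(v_j^{(K)})_K$. A diagonal subsequence gives a nonnegative series $v$ with $[z^t]e^{U'z}v(z)=1$ for all $t\ge r$. Letting $U'\uparrow U$ and taking another diagonal subsequence gives $r^*(U)\le r$. ∎

## Appendix D. Proof of the normalized error bound

The lower bound in Theorem 5.1 is the counting bound.

For the upper bound, take the gamma-Poisson process with $d=0$ and $\lambda=1$, and replace each pattern by its total count. The map $T$ keeps the properties stated in Appendix B, and
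$$\hat\nu(j)=\frac\gamma j\Big(\frac N{N+1}\Big)^j\ge\frac{\gamma}{eN}\qquad(1\le j\le N).$$

Let $E$ be the event that the counts sum to $N$. Given the rates and $E$, the counts are multinomial with the normalized rates as probabilities. The total mass of the gamma process is independent of its normalization. So $P(\cdot\mid E)$ is the law of the cluster sizes under the Dirichlet process.

Likewise, let $q$ be a positive measure on multisets of rates. Reweight $q$ by $\Pr(E\mid\theta)/P(E)$ and normalize the rates. The resulting measure on cluster sizes is $1_ETq/P(E)$. With i.i.d. locations, exchangeability shows that it suffices to compare cluster sizes.

Run the construction of Appendix B.2 with $R=16+e(1+1/\gamma)N^2$, using the $d=0$ sequence of Appendix C.4 with $\rho=\log R$. Then $r\le C\log\log(N+16)$. Since $100Ru_\ell\ge K$, every multiset in Step 4 is good, so $q\ge0$. The bound $\|S\|_R\le R^{-u_1}$ of Step 2 still holds. Neither fact used the assumption $R\ge K/\Lambda$.

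It remains to replace (B.4). The probability $P(D=k\mid E)$ is proportional to $\gamma^k$ times the number of permutations of $N$ elements with $k$ cycles. For $k\le N$, every permutation with $k-1$ cycles is one transposition away from a permutation with $k$ cycles. Hence
$$P(E,D=k-1)\le R\,P(E,D=k)\qquad(1\le k\le N).$$

The coefficient $S_i$ is carried by multisets of size $t\le i$. Let $\sigma$ be its part of size $t$, restricted to counts at most $N$. Then $|\sigma|\le\|\sigma\|(eN/\gamma)^t\hat\nu^t$. Since $K\le N$,
$$e^{-\Lambda}\Big\|1_E\frac{\sigma\,\hat\nu^{K-i}}{(K-i)!}\Big\|\le\|\sigma\|\Big(\frac{eN^2}\gamma\Big)^tP(E,D=K-i+t)\le\|\sigma\|R^i\,P(E,D=K).$$
Summing over $t$ and $i$ gives
$$\Big\|\frac{1_ETq}{P(E)}-w_{K-D}P(\cdot\mid E)\Big\|\le R^{-u_1}P(D=K\mid E).$$
Step 5 now applies with $P(\cdot\mid E)$ in place of $P$, with the missing mass placed on a one-atom probability measure. The resulting error is at most $P(D>K-r\mid E)$. ∎

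## References

Baxter, G. (1963). A norm inequality for a "finite-section" Wiener–Hopf equation. *Illinois J. Math.* 7, 97–103.

Campbell, T., Huggins, J. H., How, J. P. and Broderick, T. (2019). Truncated random measures. *Bernoulli* 25, 1256–1288. arXiv:1603.00861.

Efron, B. and Thisted, R. (1976). Estimating the number of unseen species: How many words did Shakespeare know? *Biometrika* 63, 435–447.

Gautschi, W. (2004). *Orthogonal Polynomials: Computation and Approximation.* Oxford University Press.

Hackmann, D. and Kuznetsov, A. (2016). Approximating Lévy processes with completely monotone jumps. *Ann. Appl. Probab.* 26, 328–359.

Harris, B. (1959). Determining bounds on integrals with applications to cataloging problems. *Ann. Math. Statist.* 30, 521–548.

Ishwaran, H. and James, L. F. (2001). Gibbs sampling methods for stick-breaking priors. *J. Amer. Statist. Assoc.* 96, 161–173.

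Kingman, J. F. C. (1967). Completely random measures. *Pacific J. Math.* 21, 59–78.

Lee, J., Miscouridou, X. and Caron, F. (2023). A unified construction for series representations and finite approximations of completely random measures. *Bernoulli* 29, 2142–2166.

Mastroianni, G. and Totik, V. (2000). Weighted polynomial inequalities with doubling and $A_\infty$ weights. *Constr. Approx.* 16, 37–71.

Mena, R. H., Merkatas, C., Nicoleris, T. and Rodríguez, C. E. (2026). Exact two-stage finite-mixture representations for species sampling processes. arXiv:2512.24414.

Nguyen, T. D., Huggins, J., Masoero, L., Mackey, L. and Broderick, T. (2024). Independent finite approximations for Bayesian nonparametric inference. *Bayesian Anal.* 19, 1187–1224.

Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. *Proc. Natl. Acad. Sci. USA* 113, 13283–13288.

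Tankov, P. (2010). High order weak approximation schemes for Lévy-driven SDEs. arXiv:1012.5806.

Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47, 857–883.
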